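# Short proofs of the oriented Sidorenko and symmetry-forcing theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie and Wei characterized the connected oriented Sidorenko digraphs and showed that such a digraph is symmetry-forcing exactly when its underlying graph has a cycle. The second result rests on their strict convexity theorem for weakly norming graphs. We give simpler, self-contained proofs of all three results. The longest step of the characterization is replaced by differentiating $(1+\varepsilon)^m a+(1-\varepsilon)^m b$. Strict convexity follows from a new explicit inequality, obtained by applying Hatami's Hölder inequality twice.

## 1. Introduction

### Definitions

A *digraph* is an orientation of a finite simple graph. A *kernel* is a bounded measurable function $W:[0,1]^2\to\mathbb R$, not necessarily symmetric. Kernels that agree almost everywhere are identified. We also use kernels over $[0,1]^k$ and $[0,1]\times\{\pm1\}$, which are isomorphic to $[0,1]$ as probability spaces. A square matrix is regarded as a step kernel with equal steps.

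Put $W^T(x,y)=W(y,x)$ and $W^{\rm sym}=(W+W^T)/2$. For a digraph $D$, let
$$t(D,W)=\mathbb E\prod_{uv\in E(D)}W(x_u,x_v),$$
where the $x_v$ are independent and uniform. The digraph $D$ is

- *oriented Sidorenko* (OS) if $t(D,W)\ge t(D,W^{\rm sym})$ for every kernel $W\ge0$;
- *symmetry-forcing* if, for kernels $W\ge0$, the equality $t(D,W)=t(D,W^{\rm sym})$ implies $W=W^T$.

Up to scaling $W$, these are the formulations used in the proofs of [7]. Section 5 recalls their equivalence with the formulations for finite hosts.

Let $H$ be a bipartite graph with a fixed bipartition $X\cup Y$ and $m\ge1$ edges. Direct every edge from $X$ to $Y$ and write $\Phi(W)=t(H,W)$. Then $H$ is *weakly norming* if $N(W)=\Phi(|W|)^{1/m}$ is a norm on kernels.

### Known results

Griffiths [2] proved that the alternating orientation of $C_4$ is OS and symmetry-forcing. Nie and Wei [7] proved the following general results. Theorems 1 and 2 are their main theorems, and Theorem 3 is the tool behind Theorem 2.

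**Theorem 1.** *A connected digraph $D$ with at least one edge is OS if and only if all of the following hold:*

*(a) there is a bipartition $X\cup Y$ with every edge directed from $X$ to $Y$;*

*(b) $D$ is isomorphic to its reverse $D^T$;*

*(c) the underlying graph of $D$ is weakly norming.*

**Theorem 2.** *A connected OS digraph is symmetry-forcing if and only if its underlying graph contains a cycle.*

**Theorem 3.** *Let $H$ be a bipartite graph with a fixed bipartition and at least one edge. Then $\Phi$ is strictly convex on nonnegative kernels if and only if $H$ is weakly norming and contains a cycle.*

Strict convexity was previously known for the smaller class of norming graphs, by work of Hatami [3] and Lee and Schülke [4]. To my knowledge, the proofs in [7] are the only previous proofs of Theorems 1–3.

### What is new

**The characterization.** The longest step in [7] is the necessity of (b). The host is perturbed by a skew-symmetric kernel built from rooted densities of a large double star. The double star is glued to every edge of $D$ in both directions. Lovász's linear independence theorem then matches the glued graphs in pairs, and a degree argument extracts an edge-reversing automorphism. A separate two-block host gives (c).

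We show that this whole construction can be dropped. Rescaling the two blocks in opposite directions makes the two-block host give (b) as well as (c).

**Strict convexity.** The proof in [7] first reduces to kernels of equal norm and lifts them by a sign coordinate. It then shows that the lifted density is unchanged by an arbitrary bounded multiplier $h(x,y)$. This takes convex combinations of sign switchings, a matching lower bound, polynomial extrapolation and $L^1$ approximation. The proof ends with an expansion over all even subgraphs.

We keep the sign lift, but place it only on the edges of one cycle and switch it differently on different edges. The expansion then has just two terms, and Hölder's inequality bounds their sum directly (Proposition 6). Neither the equal-norm reduction nor the multiplier argument is needed.

The two-block host, the sign lift with its switching symmetry, and the use of a minimal homomorphic image for (a) are ideas from [7]. No result of [7] is assumed.

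## 2. Two standard facts

The next two lemmas are due to Lee and Schülke [4] and to Hatami [3, Theorem 2.8], respectively. Both are also used in [7]. We include the known proofs for completeness.

**Lemma 4.** *$H$ is weakly norming if and only if $\Phi$ is convex on nonnegative kernels.*

*Proof.* If $N$ is a norm, then $N^m$ is convex.

Conversely, suppose $\Phi$ is convex on nonnegative kernels. It is also monotone there, so $W\mapsto\Phi(|W|)$ is convex and $\{N\le1\}$ is a convex set. Clearly $N(\lambda W)=|\lambda|N(W)$. For $0\le W\le1$, two applications of Jensen's inequality give
$$\Phi(W)\ge t(K_{|X|,|Y|},W)\ge\Big(\int W\Big)^{|X||Y|},$$
so $N$ vanishes only at $0$. Hence $N$ is a norm. ∎

For a family of kernels indexed by $E(H)$, write
$$t(H;(W_e))=\mathbb E\prod_{uv\in E(H)}W_{uv}(x_u,x_v).$$

**Lemma 5 (Hölder inequality).** *If $H$ is weakly norming and all $W_e\ge0$, then*
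$$t(H;(W_e))\le\prod_e N(W_e)\le\frac1m\sum_e\Phi(W_e).$$

*Proof.* The second inequality is AM–GM. For the first, we may assume that no $W_e$ is zero and scale so that every $N(W_e)=1$. Densities are multiplicative under the tensor powers $W^{\otimes k}(x,y)=\prod_{i\le k}W(x_i,y_i)$. Hence
$$t(H;(W_e))^k=t\big(H;(W_e^{\otimes k})\big)\le N\Big(\sum_e W_e^{\otimes k}\Big)^m\le m^m .$$
Letting $k\to\infty$ gives $t(H;(W_e))\le1$. ∎

## 3. Proof of Theorem 1

Let $H$ be the underlying graph of $D$, with $n$ vertices and $m$ edges. Whenever (a) holds, we have $t(D,\cdot)=\Phi$.

**Sufficiency.** By (b), $\Phi(W^T)=\Phi(W)$. By (c), $\Phi$ is convex on nonnegative kernels. Hence $\Phi(W^{\rm sym})\le\Phi(W)$ for all $W\ge0$.

**Necessity of (a).** Suppose $D$ is OS. Let $J$ be an inclusion-minimal subgraph of $H$ admitting a homomorphism $H\to J$. By minimality, every homomorphism $J\to J$ is an automorphism.

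Let $J'$ be any orientation of $J$, with adjacency matrix $W$. Since $H\to J$, we have $t(D,W)\ge t(D,W^{\rm sym})>0$, so there is a homomorphism $D\to J'$. Its restriction to $J$, oriented as in $D$, is an isomorphism onto $J'$. Thus all orientations of $J$ are isomorphic.

A graph with a cycle has both an acyclic orientation and an orientation with a directed cycle. So $J$ is a forest. A forest maps onto any one of its edges, so by minimality $J$ is a single edge. The homomorphism $D\to J'$ now gives (a).

**Necessity of (b) and (c).** Let $U,V\ge0$ and $S=(U+V)/2$. Consider the two-block kernel
$$B=\begin{pmatrix}0&U\\V^T&0\end{pmatrix},\qquad\text{for which}\qquad B^{\rm sym}=\begin{pmatrix}0&S\\S^T&0\end{pmatrix}.$$
Since $D$ is connected, a map of nonzero weight sends $X$ into one half of the host and $Y$ into the other. After multiplication by $2^n$, the OS inequality for $B$ therefore reads
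$$\Phi(U)+\Phi(V^T)\ge\Phi(S)+\Phi(S^T).\tag{1}$$

Take $U=(1+\varepsilon)W$ and $V=(1-\varepsilon)W$, where $W\ge0$ and $|\varepsilon|\le1$. Then (1) says that
$$(1+\varepsilon)^m\,\Phi(W)+(1-\varepsilon)^m\,\Phi(W^T)$$
is minimized at $\varepsilon=0$. Its derivative vanishes there, so
$$\Phi(W)=\Phi(W^T)\qquad\text{for all }W\ge0.\tag{2}$$

Now (1) becomes $\Phi(U)+\Phi(V)\ge2\Phi(S)$. Since $\Phi$ is a polynomial along each segment, this midpoint convexity implies convexity. Lemma 4 gives (c).

For (b), we use a form of Lovász's argument [5] that homomorphism counts determine a digraph. Applying (2) to the nonnegative matrices $(z_{uv})_{u,v\in V(D)}$ gives the polynomial identity
$$\sum_{f}\prod_{uv\in E(D)}z_{f(u)f(v)}=\sum_{f}\prod_{uv\in E(D)}z_{f(v)f(u)},$$
where $f$ runs over all maps $V(D)\to V(D)$. The monomial $\prod_{uv\in E(D)}z_{uv}$ occurs on the left, and hence on the right. So for some $f$, the map $uv\mapsto f(v)f(u)$ permutes $E(D)$. As $D$ has no isolated vertices, $f$ is onto. It is therefore an isomorphism $D^T\to D$. ∎

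## 4. Proofs of Theorems 2 and 3

Let $H$ be weakly norming and let $C$ be a cycle in $H$. For kernels $U,V\ge0$, put
$$S=\frac{U+V}2,\qquad A=\frac{U-V}2,\qquad M=\frac{\Phi(U)+\Phi(V)}2 .$$
Then $|A|\le S$, and $\Phi(S)\le M$ by convexity. A *sign function* is a measurable map $[0,1]\to\{\pm1\}$.

**Proposition 6 (cycle inequality).** *For all sign functions $r_v$, $v\in V(C)$,*
$$\Phi(S)+\mathbb E\Bigg[\prod_{v\in V(C)}r_v(x_v)\prod_{uv\in E(C)}A(x_u,x_v)\prod_{uv\in E(H)\setminus E(C)}S(x_u,x_v)\Bigg]\le M.\tag{3}$$

This plays the role that Hatami's Clarkson-type inequality $\Phi(S)+\Phi(A)\le M$ plays for norming graphs [3, 4].

*Proof.* For sign functions $r,s$, define a nonnegative kernel over $[0,1]\times\{\pm1\}$ by
$$K_{r,s}\big((x,\alpha),(y,\beta)\big)=S(x,y)+\alpha\beta\,r(x)s(y)A(x,y).$$
In a density over this space, each vertex $v$ receives a uniform point $x_v$ and an independent uniform sign $\alpha_v$.

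We first show that $\Phi(K_{r,s})\le M$. The signs $\alpha_ur(x_u)$ for $u\in X$ and $\alpha_vs(x_v)$ for $v\in Y$ are uniform, mutually independent, and independent of all the points. Condition on these signs. Each edge then carries one of the kernels $S+A=U$ and $S-A=V$, and for each edge the two possibilities are equally likely. Applying Lemma 5 and averaging over the signs gives $\Phi(K_{r,s})\le M$.

Since $C$ is even, it has a perfect matching. Put

- $K_{r_u,r_v}$ on each edge $uv$ of this matching;
- $K_{1,1}$ on the other edges of $C$;
- $S$, ignoring the sign coordinates, on every edge outside $C$.

Each of these kernels has $\Phi\le M$. By Lemma 5, the resulting density is at most $M$.

Now expand the product over the edges. The term that takes its $A$-factors from a set $F\subseteq E(C)$ contains the factor $\prod_v\alpha_v^{\deg_F(v)}$. Every nonempty proper subset of $E(C)$ has a vertex of degree one, so its term has mean zero. Only $F=\varnothing$ and $F=E(C)$ remain, and they give the two terms on the left of (3). ∎

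**Proof of Theorem 3.** Suppose $H$ is weakly norming and contains a cycle $C$. A convex function that is not strictly convex is affine on some nontrivial segment. It therefore suffices to show that $\Phi(S)=M$ forces $A=0$.

Define a bounded function of the variables $x_C=(x_v)_{v\in V(C)}$ by
$$G(x_C)=\prod_{uv\in E(C)}A(x_u,x_v)\cdot\mathbb E\Bigg[\prod_{uv\in E(H)\setminus E(C)}S(x_u,x_v)\;\Bigg|\;x_C\Bigg].$$
If $\Phi(S)=M$, then (3) gives $\mathbb E\big[G\prod_v r_v(x_v)\big]\le0$ for all sign functions $r_v$. Negating one $r_v$ shows that this expectation is $0$.

Every indicator function is the average of two sign functions. Hence $G$ integrates to zero over every measurable box, and so $G=0$ almost everywhere. Since $S\ge|A|$,
$$0=\mathbb E|G|\ge\Phi(|A|)=N(A)^m .$$
Thus $A=0$.

Conversely, suppose $\Phi$ is strictly convex on nonnegative kernels. By Lemma 4, $H$ is weakly norming. Let $R$ be the adjacency matrix of the directed triangle, so that $R\ne R^T$. All row and column integrals of the kernels $R$, $R^T$ and $R^{\rm sym}$ equal $1/3$. Integrating out leaves gives
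$$t(F,R)=t(F,R^T)=t(F,R^{\rm sym})=3^{-e(F)}\quad\text{for every oriented forest }F.\tag{4}$$
So $H$ is not a forest. ∎

**Proof of Theorem 2.** Let $D$ be connected and OS, and suppose its underlying graph has a cycle. By Theorems 1 and 3, $t(D,\cdot)$ is strictly convex on nonnegative kernels. Together with (2), this gives
$$t(D,W^{\rm sym})<\frac{t(D,W)+t(D,W^T)}2=t(D,W)$$
whenever $W\ge0$ and $W\ne W^T$. So $D$ is symmetry-forcing. If the underlying graph has no cycle, (4) shows that $D$ is not symmetry-forcing. ∎

## 5. Remarks

Nothing in this section is needed for the proofs above.

**Step forcing.** Nie and Wei used Theorem 3 to show that every weakly norming graph with a cycle is step forcing, answering a question from [1]. Here is a direct deduction.

Let $W\ge0$, and let $W_{\mathcal P}$ be obtained by averaging $W$ over the rectangles of a finite measurable partition $\mathcal P$. Suppose $Z=W-W_{\mathcal P}\neq0$. By Theorem 3, the polynomial $p(\tau)=\Phi(W_{\mathcal P}+\tau Z)$ is strictly convex on $[0,1]$.

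Each term of $p'(0)$ has $Z$ on one edge and $W_{\mathcal P}$ on the others. Given the parts containing the points $x_v$, the $W_{\mathcal P}$-factors are constant and the $Z$-factor has mean zero. So $p'(0)=0$, and
$$\Phi(W)=p(1)>p(0)=\Phi(W_{\mathcal P}).$$

**Finite hosts.** The finite definition of OS asks for the inequality only when $W$ is the adjacency matrix of a digraph. The finite definition of symmetry-forcing concerns adjacency matrices $W_k$ of digraphs of growing order. It asks that $t(D,W_k)-t(D,W_k^{\rm sym})\to0$ if and only if $\|W_k-W_k^T\|_\square\to0$, where $\|\cdot\|_\square$ is the cut norm.

As noted in [7], these are equivalent to the kernel definitions. This follows from homogeneity and the directed versions of three standard facts on graph limits (see [6]):

1. Every kernel $0\le W\le1/2$ is a cut-distance limit of digraphs, by sampling.
2. Every sequence of digraphs has a subsequence converging in cut distance to a nonnegative kernel.
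3. Both $t(D,W)-t(D,W^{\rm sym})$ and $\|W-W^T\|_\square$ are continuous in cut distance on $[0,1]$-valued kernels.
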